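\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\cE{{\mathcal E}}
\newcommand\cS{{\mathcal S}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fP{{\mathfrak P}}
\newcommand\co{\colon\,}
\newcommand\ev{{\mathrm{even}}}
\newcommand\od{{\mathrm{odd}}}
\newcommand\fib{{\mathrm{fiber}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the $G$-Signature Theorem in $K$-Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J20; Secondary 19K33, 19K35, 19L47, 57S17}
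\keywords{$G$-signature, signature operator, equivariant $K$-homology,
localization, harmonic oscillator}

\begin{abstract}
We give a short proof of Rosenberg's fixed-point formula, torsion included,
for the localized equivariant $K$-homology class of the signature operator.
A rotation of Clifford generators turns the normal part of the operator into
the de Rham operator, and the formula is then read off from the spectrum of
the harmonic oscillator. No product formula for elliptic operators, Thom
isomorphism or index theorem is used, and no cases are distinguished
according to the structure of the normal bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a finite group $G$ acts smoothly on a closed oriented manifold
$M^n$ and preserves the orientation. The signature operator $D_M$ of an
invariant metric has a class $[D_M]\in K^G_n(M)$, which does not depend on
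the metric. The $G$-Signature Theorem of Atiyah and Singer (\cite{AS3}, \S6)
expresses the equivariant index of $D_M$ through the fixed sets. Indices,
however, cannot detect torsion in $K^G_n(M)$. Rosenberg \cite{R} sharpened the
theorem by computing the class itself, one prime ideal $\fp$ of $R(G)$ at a
time. Let $G$ be abelian, let $H$ be the cyclic subgroup supporting $\fp$, and
let $E$ be the normal bundle of $F=M^H$. His result (\cite{R}, Theorem 3.7
and Proposition 3.8) says that $[D_M]_\fp$ is the product of $[D_F]$ with the
class of the signature operator along the fibers of $E$, and it identifies
this second factor in the $K$-theory of $F$.

Rosenberg's proof has three ingredients. The first is the factorization of the
signature operator of the total space $E$ as a Kasparov product of two
elliptic operators. The second is a localization theorem in both variables of
$KK^G$, proved with equivariant cells and Poincar\'e duality. The third is the
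equivariant Thom isomorphism and its inversion by the fiberwise Dirac operator,
with twisted coefficients when $E$ is not spin$^c$. Banagl, Leichtnam and
Piazza \cite{BLP} follow this route for Witt spaces and supply a number of
details, assuming that the $(-1)$-eigenbundle in $E$ is complex. The older
route of Atiyah and Segal \cite{AS2}, put into $KK$-theory by Hochs and Wang
\cite{HW}, passes through symbol classes and so rests on the equivariant index
theorem.

The aim of this note is to prove Rosenberg's result without these
ingredients. We replace them by the single identity
\begin{equation}\label{eq:key}
\bigl([\Lambda^\ev E_\bC]-[\Lambda^\od E_\bC]\bigr)\cdot[S]_E=\iota_*[S]_F .
\end{equation}
Here $S$ is any Clifford module over $TF\oplus E$, the classes $[S]_E$ and
$[S]_F$ are those of its Dirac operators on $E$ and on $F$, and $\iota$ is the
zero section. The reason for \eqref{eq:key} is that a normal vector can act on
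either factor of $S\otimes\Lambda E_\bC$, and the two actions are conjugate.
With the second action the normal operator is $d+d^*$, which after adding a
linear potential has only the Gaussian in its kernel. The identity needs no
localization, orientation or spin$^c$ structure. To get the theorem one simply
divides by the first factor. The only Kasparov products that occur are
twistings by vector bundles.

The tools are all old. The rotation is modeled on Atiyah's rotation trick
\cite{A}. The oscillator is the one in Kasparov's proof of Bott periodicity
\cite{K} and in Witten's deformation \cite{W}; such deformations were applied
to the $K$-homology class of the Euler operator in \cite{LR} and \cite{LWWX}.
Splitting off the fiberwise kernel goes back to the multiplicative axiom of
\cite{AS1}, and appears in $K$-homology in \cite{BHS}. Localizing by means of
the Euler class of a representation is standard \cite{tD}, and the quotient we
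arrive at is the one found for symbols in \cite{AS2} and \cite{AS3}. What we
contribute is the direct argument that combines them.

\section{Clifford modules and the zero section}\label{sec:zero}

Spaces are locally compact and second countable. Bundles, metrics,
connections, maps and operators are $G$-equivariant unless we say otherwise. We
write $KK^G_*(X,Y)$ for $KK^G_*(C_0(X),C_0(Y))$, and $K^G_*(X)$ when $Y$ is a
point. In the variable $X$ these groups are covariant and homotopy invariant
for proper maps, they restrict to open subsets, and each closed subset gives a
long exact sequence (\cite{K}, \cite{Sk}). The sections of a vector bundle $W$
on $X$, with the zero operator, define $[[W]]\in KK^G(X,X)$. The product with
$[[W]]$ twists a cycle by $W$. We denote it by $x\mapsto W\cdot x$, extend it
to virtual bundles, and omit pull-backs from the notation. Product bundles
give the action of $R(G)$.

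For a Euclidean bundle $E$, let $\Lambda E$ be the \emph{complexified} exterior
algebra, let $\sigma$ be its parity operator, and put
\[
\lambda(E)=[\Lambda^\ev E]-[\Lambda^\od E],\qquad\text{so that}\qquad
\lambda(E\oplus E')=\lambda(E)\lambda(E').
\]
A \emph{Clifford module} over $E$ is a Hermitian bundle $S$ with skew-adjoint
operators $c(v)$, linear in $v\in E$, such that $c(v)^2=-|v|^2$. For $K_0$ we
take $S$ graded with $c(v)$ odd. For $K_1$ we take $S$ ungraded, and the words
``even'' and ``odd'' are then to be ignored for operators involving $S$. On
$\Lambda E$ we have $c(v)=\epsilon(v)-\epsilon(v)^*$, where $\epsilon(v)$ is
exterior multiplication.

We use three facts from the foundations of analytic $K$-homology.
\begin{enumerate}
\item[(F1)] Let $X$ be a Riemannian manifold and $S$ a Clifford module over
$TX$. An odd symmetric operator is of \emph{Dirac type} if it equals
$\sum_l c(f_l)\nabla_{f_l}$ up to a term of order zero, where $f_l$ is an
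orthonormal frame. All such operators define the same class
$[S]_X\in K^G_*(X)$. This class is compatible with twisting and with
restriction to open sets, and is unchanged by deformations of the metric and
the module. If $X$ is complete, each such operator $T$ is essentially
self-adjoint and $T(1+T^2)^{-1/2}$ represents the class (\cite{HR}, Ch.~10).
Likewise, a graded Clifford module $S$ over a Euclidean bundle $E\to F$ has a
class $[S]_{E/F}\in KK^G(E,F)$, represented by any operator of Dirac type
along the fibers (see \cite{vdD}, \S4, for terms of order zero).

\item[(F2)] Let $Z$ be compact. If an odd, regular self-adjoint operator $T$
has compact resolvent and bounded commutators with a dense subalgebra of
$C(Z)$, then $T(1+T^2)^{-1/2}$ is a Kasparov cycle for $C(Z)$ \cite{BJ}.

\item[(F3)] Such a cycle $\Phi$ represents zero if some odd self-adjoint
involution $J$ commutes with $C(Z)$ and satisfies $P=J\Phi+\Phi J\ge0$.
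Indeed, the path $(1+P\sin t\cos t)^{-1/2}(\Phi\cos t+J\sin t)$ joins $\Phi$
to the degenerate cycle $J$ (\cite{Bl}, \S17.2).
\end{enumerate}
The class $[S]_X$ changes sign if we reverse the grading (in $K_0$) or replace
$c$ by $-c$ (in $K_1$). Hence $S\otimes\Lambda E$, with the action
$c\otimes\sigma$ and in $K_0$ the product grading, has class
$\lambda(E)\cdot[S]_X$.

Here is the main step.

\begin{prop}\label{prop:zero}
Let $p\co E\to F$ be a Euclidean bundle with zero section $\iota$.
\begin{enumerate}
\item[(a)] Let $F$ be a closed Riemannian manifold. Use a metric connection on
$E$ to identify $TE$ with $p^*(TF\oplus E)$, which makes $E$ a complete
Riemannian manifold. For every Clifford module $S$ over $TF\oplus E$,
\[ \lambda(E)\cdot[S]_E=\iota_*[S]_F\quad\text{in }K^G_*(E). \]
\item[(b)] Let $F$ be any compact space. For every graded Clifford module $S$
over $E$,
\[ \lambda(E)\cdot[S]_{E/F}=\iota_*\bigl([[S^+]]-[[S^-]]\bigr)
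\quad\text{in }KK^G(E,F). \]
\end{enumerate}
\end{prop}

\begin{proof}
We prove (a) in three steps.

\emph{Rotation.} On $S\otimes\Lambda E$ put
\[
a(\xi)=c(\xi)\otimes\sigma\quad(\xi\in TF\oplus E),\qquad
b(v)=1\otimes c(v)\quad(v\in E).
\]
The left side of (a) is the class of the action $a$. Every $a(\xi)$
anticommutes with every $b(v)$. So if $e_1,\dots,e_r$ is an orthonormal basis
of a fiber of $E$, the operators $X_j=a(e_j)b(e_j)$ are even and skew-adjoint,
commute with one another, and have square $-1$. Moreover $X_j$ anticommutes
with $a(e_j)$ and commutes with $a(\xi)$ for $\xi\perp e_j$. The even unitary
$\rho=\exp(\frac\pi4\sum_jX_j)$ is independent of the basis. It commutes with
$a(TF)$, and
\[ \rho\,a(e_j)\rho^{-1}=e^{\pi X_j/2}a(e_j)=X_ja(e_j)=b(e_j). \]
Thus the left side of (a) is also the class of the action
\begin{equation}\label{eq:rotated}
(\xi,v)\mapsto a(\xi)+b(v)\qquad(\xi\in TF,\ v\in E).
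\end{equation}

\emph{The oscillator.} On $L^2(\bR^r,\Lambda\bR^r)$ consider
\[
B=\sum_jc(e_j)\partial_j+\epsilon(x)+\epsilon(x)^*,\qquad
B^2=\sum_j(x_j^2-\partial_j^2-1)+2\deg ,
\]
where $\deg$ is the form degree. The operator $B$ commutes with $O(r)$ and
anticommutes with $\sigma$. Expansion in Hermite functions splits the Hilbert
space into finite-dimensional spaces $W_0,W_1,\dots$, with $B^2=2m$ on $W_m$.
The space $W_0$ is spanned by the invariant $0$-form $e^{-|x|^2/2}$. Through
the frame bundle of $E$, the $W_m$ become graded bundles with connection over
$F$. On each of them $B$ is an odd parallel endomorphism, and $W_0$ is the
trivial line. We have
\[
L^2(E,\,S\otimes\Lambda E)=\bigoplus_{m\ge0}L^2(F,\,S\otimes W_m).
\]
Choose a connection on $S$ compatible with the action of $TF$, and set
\[ T=\sum_la(f_l)\nabla_{\tilde f_l}+1\otimes B, \]
where $\tilde f_l$ is the horizontal lift of an orthonormal frame $f_l$ of $F$.
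This operator on $E$ is of Dirac type for \eqref{eq:rotated}. On the $m$-th
summand it equals $D_m+B$, where $D_m$ is the Dirac operator of
$S\otimes W_m$ on $F$ for the action $c\otimes\sigma$. Since $B$ is odd and
parallel, it anticommutes with $D_m$, so
\[ T^2=\bigoplus_m\,(D_m^2+2m). \]
Each $D_m$ is elliptic on a closed manifold and $2m\to\infty$. Hence $T$ has
compact resolvent.

\emph{Retraction.} Embed $E$ as the interior of its closed unit disk bundle
$\overline E$ by $v\mapsto v/\sqrt{1+|v|^2}$. Smooth functions on
$\overline E$ have bounded gradient on $E$, and so have bounded commutators
with $T$. By (F2), $T$ defines a class $z\in K^G_*(\overline E)$, and by (F1)
its restriction to $E$ is the left side of (a). Since $\overline E$ deformation
retracts to $F$, we have $z=\iota_*p_*z$. Now $p_*z$ is the same cycle with
only $C(F)$ acting, and $C(F)$ preserves each summand. The summand $m=0$ is
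$[S]_F$. On the sum of the others, the odd involution $J=B/|B|$ commutes with
$C(F)$ and with $T^2$, and $JT+TJ=2|B|\ge0$. By (F3) this part is zero.
Therefore $z=\iota_*[S]_F$, and restricting to $E$ gives (a).

For (b), run the same argument with $TF$ omitted and with continuous sections
over $F$ in place of $L^2$ sections. Then $T=B$, acting on the Hilbert
$C(F)$-module $\bigoplus_mC(F,S\otimes W_m)$. Its resolvent is compact, since
each $W_m$ has finite rank and $B^2=2m$. For the dense subalgebra of
$C(\overline E)$ take the fiberwise polynomials. The summand $m=0$ is the
graded bundle $S$ with the zero operator.
\end{proof}

We now specialize to the signature operator. For an oriented Euclidean bundle
$E$ of rank $r$, let
\[ \tau_E=i^{\lceil r/2\rceil}c(e_1)\cdots c(e_r), \]
an involution of $\Lambda E$ with eigenbundles $\Lambda^\pm E$. Then
$[D_M]=[S_M]_M$, where $S_M$ is $\Lambda TM$ graded by $\tau_{TM}$ if $n$ is
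even, and $S_M=\Lambda^+TM$ if $n$ is odd. (For odd $n$, \cite{R} uses the
equivalent graded picture with an extra Clifford generator.) If $r$ is even,
put
\[ \delta(E)=[\Lambda^+E]-[\Lambda^-E]. \]
The class $[D^\fib_E]$ of the signature operator along the fibers is
$[\Lambda E]_{E/F}$, with the grading $\tau_E$.

Let $F\subseteq M$ be a closed invariant submanifold whose normal bundle $E$
has even rank, and suppose for the moment that $F$ has an invariant
orientation. Orient $E$ so that $TM|_F=TF\oplus E$. Then
$\Lambda TM|_F=\Lambda TF\otimes\Lambda E$, with $TF$ acting on the first factor
and $\tau_{TM}=\tau_{TF}\otimes\tau_E$. It follows that
\begin{equation}\label{eq:restrict}
[S_M|_F]_F=\delta(E)\cdot[D_F].
\end{equation}
For even $n$ this is immediate. For odd $n$, the module $S_M|_F$ is the sum of
the two modules $\Lambda^\pm TF\otimes\Lambda^\pm E$, and $\sigma$ identifies
$(\Lambda^-TF,c)$ with $(\Lambda^+TF,-c)$.

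If $F$ has no invariant orientation, the left side of \eqref{eq:restrict} still
makes sense, and only the notation on the right needs explaining. Let $o$ be
the orientation line bundle of $E$, which the orientation of $M$ identifies
with that of $F$. An \emph{$o$-grading} of a bundle $W$ assigns a grading
$\tau_W$ to each local orientation of $o$, opposite orientations giving
opposite gradings. For example, $\tau_E$ is an $o$-grading of $\Lambda E$, and
we denote the result by $\delta(E)$. For any $o$-graded $W$, the involution
$\tau_{TF}\otimes\tau_W$ of $\Lambda TF\otimes W$ is globally defined. Using it
as we used $\tau_{TM}$ gives a Clifford module over $TF$, whose class we call
$W\cdot[D_F]$. Then \eqref{eq:restrict} holds by definition.
Proposition~\ref{prop:zero}(b) also holds for $o$-graded $S$, with $\iota_*$ of
the class of $S$ on the right, because reversing a grading does not change
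which operators are even or odd.

This is the twisting by $w_1(F)$ called for in \cite{R}. To express it in
Kasparov's groups, give $\Delta=\bC\oplus o_\bC$ the $o$-grading that exchanges
the summands, and let $A$ be the graded algebra of sections of $\End\Delta$.
The functor $\Hom(\Delta,-)$ turns $o$-graded bundles and cycles into graded
ones over $A$, so the twisted form of $KK^G(X,F)$ is $KK^G(C_0(X),A)$. The
twisted class $[D_F]\in KK^G_*(A,\bC)$ is the case $W=\Delta$ above, with
$\alpha\in A$ acting by $\sigma^{\deg\alpha}\otimes\alpha$. Since
$\Hom(\Delta,W)\otimes_A\Delta=W$, its product with $[[W]]$ is $W\cdot[D_F]$.
From now on this twisting is understood whenever an orientation is lacking.

\section{Localization}\label{sec:loc}

Every prime ideal of $R(G)$ has the form $\fp=\{\chi:\chi(g)\in\fP\}$, where
$\fP$ is a prime ideal of $\mathbb Z[e^{2\pi i/|G|}]$ and $g\in G$ is an element
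whose order is not in $\fP$. The subgroup $H=\langle g\rangle$ is the
\emph{support} of $\fp$ (\cite{Serre}, \S11.4; \cite{Seg}, \S3). In this
section $H$ is assumed normal, which covers both the abelian and the central
cases considered in \cite{R}. For $d\ge1$, let $V$ be the orthogonal complement
of the $H$-fixed vectors in $\bR^d\otimes\bR[G]$, and put
\[ u=\lambda(V)\in R(G). \]
The eigenvalues of $g$ on $V$ are the $|H|$-th roots of unity other than $1$,
each with multiplicity $d|G/H|$. So $u(g)=\det(1-g|_V)$ is a power of $|H|$,
and $u\notin\fp$.

\begin{lem}\label{lem:u}
The following hold for all large $d$.
\begin{enumerate}
\item[(a)] If $M$ is a closed $G$-manifold, then $u$ annihilates $K^G_*(X)$ for
every locally closed invariant subset $X$ of $M\setminus M^H$.
\item[(b)] Let $F$ be a compact $G$-space on which $H$ acts trivially, and let
$E\to F$ be a Euclidean bundle with no non-zero $H$-fixed vectors. Then $u$
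annihilates $KK^G_*(E\setminus F,F)$, twisted or not, and
$u=\lambda(E)\lambda(Q)$ for some bundle $Q$ over $F$.
\end{enumerate}
\end{lem}

\begin{proof}
If a space $X$ has an equivariant map $s\co X\to V\setminus\{0\}$, then
$c(s/|s|)$ is an isomorphism $X\times\Lambda^\ev V\to X\times\Lambda^\od V$. So
$u$ acts as zero on every group with first variable $X$.

To produce such maps, start with a map $\phi$ to $\bR^d$ that need not be
equivariant, and let $s(x)$ be the component in $V$ of the equivariant map
$x\mapsto\sum_{\gamma\in G}\phi(\gamma^{-1}x)\otimes\gamma$. For (a), take
$\phi$ to be an embedding of $M$. Then $s$ vanishes exactly on $M^H$. For (b),
take $\phi\co E\to\bR^d$ linear and injective on each fiber. Then $s$ is linear
on each fiber and vanishes only on the zero section. In particular
$F\times V\cong E\oplus Q$ for some $Q$.
\end{proof}

By the long exact sequences, the inclusions therefore induce isomorphisms
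\begin{equation}\label{eq:iso}
K^G_*(M^H)_\fp\cong K^G_*(M)_\fp,\qquad KK^G(F,F)_\fp\cong KK^G(E,F)_\fp .
\end{equation}
Also $\lambda(E)$ is a unit in $K^0_G(F)_\fp$, with inverse $\lambda(Q)/u$. For
$E$ of even rank we may thus define
\[ \cE(E)=\delta(E)/\lambda(E). \]

\begin{thm}[Rosenberg \cite{R}, for abelian $G$]\label{thm:main}
Let the finite group $G$ act smoothly on the closed oriented manifold $M$,
preserving the orientation, and let $\fp$ be a prime ideal of $R(G)$ whose
support $H$ is normal. Let $\iota\co F=M^H\to M$ be the inclusion and $E$ the
normal bundle. Then $E$ has even rank, and in $K^G_*(M)_\fp$ we have
\begin{equation}\label{eq:main}
[D_M]_\fp=\iota_*\bigl(\cE(E)\cdot[D_F]\bigr)
=\iota_*\bigl([D^\fib_E]_\fp\otimes_F[D_F]\bigr),
\end{equation}
where $[D^\fib_E]_\fp$ is placed in $KK^G(F,F)_\fp$ by \eqref{eq:iso}. The
factors are twisted by the orientation bundle where $F$ has no invariant
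orientation.

The right side is a sum over the orbits of components of $F$. If a component
$F_0$ has stabilizer $G'$, then the term of $G\cdot F_0$ corresponds, under
$K^G_*(G\cdot F_0)_\fp\cong K^{G'}_*(F_0)_\fp$, to the same product formed over
$F_0$ with the group $G'$, and $[D_{F_0}]$ is inflated from $G'/H$. For abelian
$G$ we have $K^{G'}_*(F_0)_\fp=K^{G'}_*(F_0)_\fq$, where the prime $\fq$ is the
image of $\fp$ in $R(G')$.
\end{thm}

\begin{proof}
The generator $g$ acts on each fiber of $E$ with determinant $1$ and without
the eigenvalue $1$, so the rank is even. Identify $E$ with an invariant
tubular neighborhood of $F$. Any two metrics on $E$ are joined by a path, so by
(F1) the restriction of $[D_M]$ to $E$ is $[S_M|_F]_E$. Apply
Proposition~\ref{prop:zero}(a) and \eqref{eq:restrict}, and multiply by
$\lambda(Q)$. We find that
\[ u\,[D_M]-\iota_*\bigl(\lambda(Q)\delta(E)\cdot[D_F]\bigr) \]
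restricts to zero on $E$. This class therefore comes from
$K^G_*(M\setminus E)$, which $u$ annihilates. So already in $K^G_*(M)$,
\begin{equation}\label{eq:integral}
u^2\,[D_M]=u\,\iota_*\bigl(\lambda(Q)\delta(E)\cdot[D_F]\bigr).
\end{equation}
Dividing by $u^2$ gives the first equality in \eqref{eq:main}. The second is
part (a) of Proposition~\ref{prop:fiber} below.

The rest is bookkeeping. Since $G\cdot F_0=G\times_{G'}F_0$, restricting
cycles to $F_0$ is an $R(G)$-linear isomorphism onto $K^{G'}_*(F_0)$. It takes
each bundle and operator to its restriction. The group $H$ acts trivially on
$F_0$ and on its tangent bundle, so $[D_{F_0}]$ is inflated from $G'/H$.
Finally, for abelian $G$ the map $R(G)\to R(G')$ is onto, and its kernel lies
in $\fp$ because $g\in G'$. So localizing an $R(G')$-module at $\fp$ is the
same as localizing it at $\fq$.
\end{proof}

It remains to treat the operator along the fibers and to write $\cE(E)$ in the
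forms given in \cite{R}. The base need not be a manifold for this.

\begin{prop}\label{prop:fiber}
Let $E\to F$ be as in Lemma~\ref{lem:u}\textup{(b)}, of even rank $2k$.
\begin{enumerate}
\item[(a)] $[D^\fib_E]_\fp=\iota_*[[\cE(E)]]$.
\item[(b)] $\cE$ takes direct sums of bundles of even rank to products. In
particular, if $H$ is central, then $\cE(E)$ is the product of the classes
$\cE(E(e^{i\theta}))$, $0<\theta\le\pi$, where $E(e^{i\theta})$ is the subbundle
on which $g$ rotates through $\theta$.
\item[(c)] If $E$ has an invariant spin$^c$ structure with spinor bundle
$\cS=\cS^+\oplus\cS^-$, then
\[ \cE(E)=(-1)^k\,\frac{[\cS]}{[\cS^+]-[\cS^-]}. \]
If $E$ underlies a complex $G$-bundle $E_c$ and has the complex orientation,
as we may take $E(e^{i\theta})$ to do for $\theta<\pi$, this reads
\[ \cE(E)=(-1)^k\,\frac{[\Lambda_\bC E_c]}
{[\Lambda_\bC^\ev E_c]-[\Lambda_\bC^\od E_c]}. \]
If $E$ is oriented but not spin$^c$, the first formula holds with $\cS$ a
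twisted bundle.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), take $S=\Lambda E$ with the grading $\tau_E$ in
Proposition~\ref{prop:zero}(b), and divide by $\lambda(E)$. Part (b) holds
because $\delta$ and $\lambda$ are both multiplicative.

For (c), write $\eta=[\cS^+]-[\cS^-]$. We have
$\Lambda E\cong\End\cS=\cS\otimes\cS^*$, where $\tau_E$ is left multiplication
by the grading of $\cS$ and $\sigma$ is conjugation by it. Hence
$\delta(E)=\eta\,[\cS]^*$ and $\lambda(E)=\eta\,\eta^*$; in particular $\eta$
becomes a unit. Complex conjugation multiplies $\tau_E$ by $(-1)^k$, so
dualizing the first identity gives $(-1)^k\delta(E)=\eta^*[\cS]$. Now divide by
$\lambda(E)$. In the complex case $\cS^\pm$ are the even and odd parts of
$\Lambda_\bC E_c$. Without a spin$^c$ structure, $\cS$ and $\cS^*$ exist as
bundles with opposite twists, and the same identities hold.
\end{proof}

The formulas in (c) appear in \cite{R} without the factor $(-1)^k$. That factor
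is a choice of orientation, since it disappears if the fibers are graded by
$(-1)^k\tau_E$. It is the same sign that is noted in \cite{R}, \S4. Observe
also that $\delta(E)/\lambda(E)$ covers all the cases in (c) at once.

\section{Recovering the classical characteristic classes}\label{sec:AS}

As a check on the signs, let $G=H=\langle g\rangle$, evaluate characters at
$g$, and apply the Chern character. By Proposition~\ref{prop:fiber}(c), a
complex line in $E$ with first Chern class $x$ and rotation angle $\theta$
contributes
\[
-\,\frac{1+e^{x+i\theta}}{1-e^{x+i\theta}}=\coth\frac{x+i\theta}{2},
\]
which is $\tanh(x/2)$ when $\theta=\pi$. These are the normal factors in
\cite{AS3}, \S6. The numerical $G$-Signature Theorem follows from
\eqref{eq:main} and the non-equivariant index formula for the twisted
signature operators on $F$.

\begin{exm}
Let $g=\mathrm{diag}(1,1,e^{i\theta})\ne1$ have finite order and act on
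$\bC P^2$. The isolated fixed point contributes $\coth^2(i\theta/2)$. The fixed
line has normal degree $1$, and the signature operator of $S^2$ twisted by a
bundle $W$ has index $2\deg W$. So the line contributes twice the coefficient
of $x$ in $\coth((x+i\theta)/2)$, which is $-1/\sinh^2(i\theta/2)$. The sum is
$1$, as it must be.
\end{exm}

\section{Non-normal supports, and a final remark}\label{sec:general}

When $H$ is not normal, \cite{R} passes to cyclic subgroups, at the cost of
some torsion of exponent dividing $|G|$. Because \eqref{eq:integral} holds
before localization, the usual device of inducing from the normalizer avoids
this loss. Recall that for $N\subseteq G$ the map
\[ \Ind_N^G\co K^N_*(M)\cong K^G_*(G/N\times M)\to K^G_*(M) \]
satisfies $\Ind_N^G(\chi\cdot\Res x)=(\Ind_N^G\chi)\cdot x$ for $\chi\in R(N)$.

\begin{cor}
Let $G$ and $M$ be as in Theorem~\ref{thm:main}, and let $\fp$ be any prime
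ideal of $R(G)$, with support $H$. Form $u$, $F$, $E$ and $Q$ for the normalizer
$N$ of $H$. Then $w=\Ind_N^G(u^2)$ is not in $\fp$, and
\[
[D_M]_\fp=w^{-1}\Ind_N^G\,\iota_*\bigl(u\,\lambda(Q)\delta(E)\cdot[D_F]\bigr).
\]
\end{cor}

\begin{proof}
Apply $\Ind_N^G$ to \eqref{eq:integral} for the group $N$. It remains to see
that $w(g)\notin\fP$. If $\gamma\in N$ and $\langle\gamma\rangle$ does not
contain $H$, then $\bR[N]^{\langle\gamma\rangle}$ is strictly larger than
$\bR[N]^{\langle\gamma\rangle H}$. So $\gamma$ fixes a non-zero vector of $V$,
and $u(\gamma)=0$. This applies to every $\gamma=x^{-1}gx\in N$ with
$x\notin N$. The formula for an induced character therefore gives
$w(g)=u(g)^2$, a power of $|H|$.
\end{proof}

The proof of Proposition~\ref{prop:zero} depends on the linear structure of the
normal bundle. It therefore does not settle the question about locally linear
Lipschitz actions raised at the end of \cite{R}.

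\begin{thebibliography}{99}

\bibitem{A} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic
operators}, Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.

\bibitem{AS2} M. F. Atiyah and G. B. Segal, \emph{The index of elliptic
operators, II}, Ann. of Math. (2) \textbf{87} (1968), 531--545.

\bibitem{AS1} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic
operators, I}, Ann. of Math. (2) \textbf{87} (1968), 484--530.

\bibitem{AS3} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic
operators, III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et
op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci.
Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem{BLP} M. Banagl, E. Leichtnam and P. Piazza, \emph{The $G$-signature
theorem on Witt spaces}, arXiv:2511.21586.

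\bibitem{BHS} P. Baum, N. Higson and T. Schick, \emph{On the equivalence of
geometric and analytic $K$-homology}, Pure Appl. Math. Q. \textbf{3} (2007),
1--24.

\bibitem{Bl} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed.,
Cambridge Univ. Press, 1998.

\bibitem{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{vdD} K. van den Dungen, \emph{Locally bounded perturbations and (odd)
unbounded $KK$-theory}, J. Noncommut. Geom. \textbf{12} (2018), 1445--1467.

\bibitem{HR} N. Higson and J. Roe, \emph{Analytic $K$-Homology}, Oxford Univ.
Press, 2000.

\bibitem{HW} P. Hochs and H. Wang, \emph{A fixed point theorem on noncompact
manifolds}, Ann. $K$-Theory \textbf{3} (2018), 235--286.

\bibitem{K} G. G. Kasparov, \emph{The operator $K$-functor and extensions of
$C^*$-algebras}, Math. USSR Izv. \textbf{16} (1981), 513--572.

\bibitem{LWWX} H. Liu, H. Wang, Z. Wang and S. Xiang, \emph{Equivariant
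Poincar\'e--Hopf theorem}, arXiv:2410.15103.

\bibitem{LR} W. L\"uck and J. Rosenberg, \emph{Equivariant Euler
characteristics and $K$-homology Euler classes for proper cocompact
$G$-manifolds}, Geom. Topol. \textbf{7} (2003), 569--613.

\bibitem{R} J. Rosenberg, \emph{The $G$-signature theorem revisited}, Contemp.
Math. \textbf{231} (1999), 251--264; arXiv:math/9812129.

\bibitem{Seg} G. Segal, \emph{The representation ring of a compact Lie group},
Publ. Math. IH\'ES \textbf{34} (1968), 113--128.

\bibitem{Serre} J.-P. Serre, \emph{Linear Representations of Finite Groups},
Springer, 1977.

\bibitem{Sk} G. Skandalis, \emph{Exact sequences for the Kasparov groups of
graded algebras}, Canad. J. Math. \textbf{37} (1985), 193--216.

\bibitem{W} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential
Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
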